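\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\mathbf{E}}
\newcommand{\E}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\p}[1]{\mathbf{P}\left\{#1\right\}}
\newcommand{\GW}{\mathrm{GW}}

\begin{document}

\title{A short proof that most trees are short and fat}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J80, 60G42, 60E15, 05C05}

\begin{abstract}
Addario-Berry showed that the height $H$, width $W$ and volume $|T|$ of a Galton--Watson tree satisfy universal tail bounds: exponential for $H/W$ and Gaussian for $H/|T|^{1/2}$. We give a short, elementary proof with explicit constants. One supermartingale shows that the sum of the reciprocals of the generation sizes has an exponential tail, and the Cauchy--Schwarz inequality does the rest.

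The same argument gives stronger bounds when the offspring distribution has a heavy tail.
\end{abstract}

\maketitle

\begin{quote}
``A mathematical proof should resemble a simple and clear-cut constellation, not a scattered cluster in the Milky Way.''\\
G.H. Hardy, {\em A Mathematician's Apology}, \cite{hardy}.
\end{quote}

\section{Introduction}\label{sec:intro}

Let $T$ be a rooted tree, and let $Z_k$ count its nodes at depth $k$, so that $Z_0=1$. The {\em height}, {\em width} and {\em volume} of $T$ are
\[
H=\sup\{k: Z_k>0\},\qquad W=\sup_{k\ge 0}Z_k,\qquad |T|=\sum_{k\ge 0}Z_k .
\]
For a probability measure $\mu$ on $\N=\{0,1,2,\ldots\}$, the notation $T\sim\GW(\mu)$ means that $T$ is a Galton--Watson tree: its nodes have independent numbers of children, each with law $\mu$. We call $\mu$ {\em subcritical}, {\em critical} or {\em supercritical} according as its mean is less than, equal to or greater than $1$.

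The purpose of this note is to give a short proof of the following theorem of Addario-Berry.

\begin{thm}\label{thm:general}
Let $\mu$ be any probability measure on $\N$ with $\mu(1)<1$, and let $T\sim\GW(\mu)$. For every $x>0$,
\[
\p{H>12x\,\frac{W}{1-\mu(1)}}\le e^{-x}
\quad\text{and}\quad
\p{H>x\Big(\frac{12\,|T|}{1-\mu(1)}\Big)^{1/2}}\le e^{-x^2}.
\]
\end{thm}

In \cite[Theorem~1.1]{ab} these bounds are stated for $x\ge1$, with an unspecified absolute constant $C$ in place of both $12$ and $\sqrt{12}$. Theorem~\ref{thm:general} gives that statement with $C=12$. (When $\mu(1)=1$ both thresholds are infinite and there is nothing to prove.) As observed in \cite{ab}, paths show that the bounds have the right form. Indeed, if $\mu(0)=p=1-\mu(1)$ and $p\to0$, then $pH/W$ and $pH^2/|T|$ both converge in law to a standard exponential variable. So $12$ cannot be replaced by a number less than $1$.

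The proof in \cite{ab} compares the height with a functional of the breadth-first random walk, and cuts the path of the walk into dyadic scales. It bounds the number of visits to each scale by counting upcrossings, bounds the length of each visit using a concentration function inequality of Kesten, and then sums over the scales and over the possible orders of $|T|$. None of these steps is needed here.

Related bounds are known for trees conditioned on their volume, in the finite variance case \cite{adj}, in the stable case \cite{kort}, and without regularity assumptions \cite{abhk,ad,dk}. In particular, Addario-Berry and Donderwinkel \cite{ad} prove a sub-Gaussian bound for the height of a random tree with any given degree sequence, through a line-breaking construction. We neither use nor recover these results.

Our argument can also take the tail of $\mu$ into account, at the cost of a few more lines. Let $X$ be a random variable such that $X+1$ has law $\mu$, and set
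\[
\Psi(y)=\E{\frac{X^2}{\max(y,|X|)}},\qquad y\ge1 .
\]

\begin{thm}\label{thm:tail}
Let $\mu$ be critical or subcritical with $\mu(1)<1$, and let $T\sim\GW(\mu)$. For every $x>0$,
\[
\p{H\,\Psi(W)>12x}\le e^{-x}
\quad\text{and}\quad
\p{H\,\Psi(|T|/H)>12x}\le e^{-x},
\]
where the second product is read as zero when $H=0$.
\end{thm}

\begin{cor}\label{cor:tail}
Let $\mu$ and $T$ be as in Theorem~\ref{thm:tail}.
\begin{enumerate}
\item[(a)] Suppose that $a>0$ and $\alpha\in(1,2]$ satisfy $\mu([i,\infty))\ge a\,i^{-\alpha}$ for all $i\ge1$, and put $K=108/a$. Then for every $x>0$,
\[
\p{H>Kx\,W^{\alpha-1}}\le e^{-x}
\quad\text{and}\quad
\p{H>K^{1/\alpha}x\,|T|^{(\alpha-1)/\alpha}}\le e^{-x^\alpha}.
\]
\item[(b)] If $0<v<\E{X^2}\le\infty$, then there is $n_0=n_0(\mu,v)$ such that for every $x>0$,
\[
\p{H>x|T|^{1/2},\ |T|\ge n_0x^2}\le e^{-vx^2/12}.
\]
\end{enumerate}
\end{cor}

Corollary~\ref{cor:tail} is in the spirit of the refinements in \cite[Theorems~1.2--1.4]{ab}, but it is a different statement, and we do not claim to reprove those. Note in particular that (a) assumes a lower bound on the tail, and that (b) excludes small trees and has no factor decaying with the volume.

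Section~\ref{sec:prelim} recalls three textbook facts, and Section~\ref{sec:overview} reduces Theorem~\ref{thm:general} to a tail bound for a single random variable.

\subsection{Preliminaries}\label{sec:prelim}

The first fact is the maximal inequality. If $(M_n,n\ge0)$ is a non-negative supermartingale with $M_0=1$, then by optional stopping,
\begin{equation}\label{eq:maximal}
\p{\sup_{n\ge0}M_n>e^x}\le e^{-x}.
\end{equation}
The other two concern $T\sim\GW(\mu)$ with $\mu(1)<1$; see \cite[Chapter~I]{an}. We include the short arguments.

\smallskip
{\em Infinite trees are almost surely infinitely wide.} Every state $z\ge1$ of the Markov chain $(Z_k)$ is transient. If $\mu(0)>0$, this is because the chain can jump from $z$ to the absorbing state $0$. If $\mu(0)=0$, it is because the chain is non-decreasing and leaves $z$ with positive probability. Hence $W=\infty$ almost surely on $\{|T|=\infty\}$.

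\smallskip
{\em Finite trees may be assumed critical or subcritical.} Let $f(s)=\sum_i\mu(i)s^i$. The extinction probability $q=\p{|T|<\infty}$ is the least solution of $f(s)=s$ in $[0,1]$. If $q>0$, then $\hat\mu(i)=q^{i-1}\mu(i)$ defines a probability measure with $\hat\mu(1)=\mu(1)$. Its mean $f'(q-)$ is at most $1$, since $f(s)>s$ on $[0,q)$. A finite plane tree $t$ has one more node than it has edges, so for $\hat T\sim\GW(\hat\mu)$,
\begin{equation}\label{eq:dual}
\p{T=t}=q\,\mathbf{P}\{\hat T=t\}.
\end{equation}

\subsection{Proof overview}\label{sec:overview}

For a finite tree, define
\[
R=\sum_{0\le k<H}\frac1{Z_k}.
\]
Each term is at least $1/W$, and $H^2\le R\sum_{k<H}Z_k$ by the Cauchy--Schwarz inequality. Therefore
\begin{equation}\label{eq:cs}
\frac HW\le R\qquad\text{and}\qquad\frac{H^2}{|T|}\le R ,
\end{equation}
and both parts of Theorem~\ref{thm:general} will follow from an exponential tail bound for $R$.

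To obtain one, we follow $\sqrt{Z_k}$. Suppose that $\mu$ has mean at most $1$. By concavity, a generation of size $z$ reduces the expected square root by a factor $e^{-c/z}$ or better, where $c=(1-\mu(1))/12$. These factors multiply to $e^{-cR}$ over the life of the tree. Since $\sqrt{Z_k}\ge1$ for as long as the tree survives, $cR$ is unlikely to be large.

Several ingredients have earlier sources. Controlling the height through a sum of reciprocals is an idea from \cite{ab}, where the reciprocals are those of the breadth-first queue lengths, one for each node. The reduction of the supercritical case also appears there. Powers as Lyapunov functions for near-critical chains go back to Lamperti \cite{lamperti}; see \cite{hmw} for their use with additive functionals. The square root is the test function familiar from the discrete Hardy inequality \cite{kpp}, and changing one summand at a time, as in Lemma~\ref{lem:sqrt}, is Lindeberg's device. We have not found the resulting bound on $R$ in the literature.

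That bound is proved in Section~\ref{sec:sqrt}. Section~\ref{sec:proofs} deduces the results stated above, and Section~\ref{sec:conc} poses two questions.

\section{The square root of the generation size}\label{sec:sqrt}

In this section $\mu(1)<1$ and $c=(1-\mu(1))/12$.

\begin{lem}\label{lem:sqrt}
Suppose that $\mu$ has mean at most $1$. If $z\ge1$ and $\xi_1,\ldots,\xi_z$ are independent with law $\mu$, then
\[
\e\sqrt{\xi_1+\cdots+\xi_z}\le\sqrt z\,\Big(1-\frac cz\Big)\le\sqrt z\,e^{-c/z}.
\]
\end{lem}

\begin{proof}
Let $X=\xi_1-1$, and let $y\ge1$ be an integer. Expanding the square shows that
\begin{equation}\label{eq:identity}
\sqrt{y+X}=\sqrt y+\frac{X}{2\sqrt y}-\frac{(\sqrt{y+X}-\sqrt y)^2}{2\sqrt y}.
\end{equation}
If $X\ne0$, then $|\sqrt{y+X}-\sqrt y|\ge1/(\sqrt{y+1}+\sqrt y)\ge1/\sqrt{6y}$, because $X$ is an integer and $(1+\sqrt2)^2<6$. As $\e X\le0$ and $\p{X\ne0}=12c$, taking expectations gives
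\begin{equation}\label{eq:onestep}
\e\sqrt{y+X}\le\sqrt y-c\,y^{-3/2}.
\end{equation}

Now let the $z$ individuals reproduce one at a time: for $0\le j\le z$, put
\[
Y_j=\xi_1+\cdots+\xi_j+(z-j).
\]
For $j<z$ we have $Y_j\ge1$ and $\e Y_j\le z$, and the increment $Y_{j+1}-Y_j$ is a copy of $X$ independent of $Y_j$. By \eqref{eq:onestep} and Jensen's inequality,
\[
\e\sqrt{Y_{j+1}}\le\e\sqrt{Y_j}-c\,\e\big[Y_j^{-3/2}\big]\le\e\sqrt{Y_j}-c\,z^{-3/2}.
\]
Summing over $0\le j<z$ gives $\e\sqrt{Y_z}\le\sqrt z-c\,z^{-1/2}$, which is the claim.
\end{proof}

\begin{prop}\label{prop:R}
Let $T\sim\GW(\mu)$, with no assumption on the mean of $\mu$. For every $x>0$,
\[
\p{|T|<\infty,\ cR>x}\le e^{-x}.
\]
\end{prop}

\begin{proof}
If $T$ is almost surely infinite, there is nothing to prove. Otherwise, since $\hat\mu(1)=\mu(1)$, identity \eqref{eq:dual} lets us assume that $\mu$ has mean at most $1$. Define
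\[
M_n=\sqrt{Z_n}\,\exp\Big(\sum_{0\le k<n}\frac c{Z_k}\Big)
\]
when $Z_n>0$, and $M_n=0$ when $Z_n=0$. Given $Z_0,\ldots,Z_n$, the variable $Z_{n+1}$ is a sum of $Z_n$ independent variables with law $\mu$. Lemma~\ref{lem:sqrt} thus shows that $(M_n)$ is a non-negative supermartingale, and $M_0=1$. If $T$ is finite then $Z_H\ge1$, so $M_H\ge e^{cR}$. Now apply \eqref{eq:maximal}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
On $\{|T|=\infty\}$ we almost surely have $W=\infty$ as well, so neither strict inequality in the theorem holds. On $\{|T|<\infty\}$, by \eqref{eq:cs}, the first inequality implies $cR>x$ and the second implies $cR>x^2$. Both bounds now follow from Proposition~\ref{prop:R}.
\end{proof}

The rest of this section concerns only the refinements.

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Here $T$ is almost surely finite. We repeat Section~\ref{sec:sqrt}, keeping the last term of \eqref{eq:identity} intact. For real $y\ge1$, let
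\[
\psi(y)=\frac12\,\E{(\sqrt{y+X}-\sqrt y)^2}=\frac12\,\E{\frac{X^2}{(\sqrt{y+X}+\sqrt y)^2}}.
\]
This is at most $\e|X|/2<\infty$. The denominator is at most $6\max(y,|X|)$, so $\psi\ge\Psi/12$. The function $y\mapsto\sqrt{y+X}+\sqrt y$ is positive, concave and increasing, so $\psi$ is convex and non-increasing. The same holds for $\phi(y)=\psi(y)/\sqrt y$, which is a product of two non-negative, convex, non-increasing functions.

By \eqref{eq:identity}, inequality \eqref{eq:onestep} holds with $\phi(y)$ in place of $c\,y^{-3/2}$. Jensen's inequality gives $\e\phi(Y_j)\ge\phi(z)$ for $j<z$, and summing as before,
\[
\e\sqrt{\xi_1+\cdots+\xi_z}\le\sqrt z-z\phi(z)\le\sqrt z\,e^{-\psi(z)}.
\]
The proof of Proposition~\ref{prop:R}, with $\psi(Z_k)$ in place of $c/Z_k$, then shows that
\[
\mathbf{P}\Big\{\sum_{0\le k<H}\psi(Z_k)>x\Big\}\le e^{-x}.
\]
When $H\ge1$, let $A$ be the average of $Z_0,\ldots,Z_{H-1}$. By convexity the last sum is at least $H\psi(A)\ge H\Psi(A)/12$. Since $1\le A\le\min(W,|T|/H)$ and $\Psi$ is non-increasing, both bounds follow.
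\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tail}]
(a) For $y\ge1$ we have $\lceil y\rceil+1\le3y$, so
\[
\Psi(y)\ge y\,\p{X\ge y}\ge a\,y\,(3y)^{-\alpha}\ge12\,y^{1-\alpha}/K .
\]
The first event therefore implies $H\Psi(W)>12x$, and the second implies $H\Psi(|T|/H)>12x^\alpha$. Apply Theorem~\ref{thm:tail}.

(b) By monotone convergence, $y\Psi(y)$ increases to $\E{X^2}$. Choose $n_0\ge1$ so that $y\Psi(y)\ge v$ for all $y\ge n_0^{1/2}$. On the event in question, $y=|T|^{1/2}/x$ satisfies $y\ge n_0^{1/2}$ and $y>|T|/H$. Hence $H\Psi(|T|/H)\ge Hv/y>vx^2$, and Theorem~\ref{thm:tail} again applies.
\end{proof}

\section{Conclusion}\label{sec:conc}

We close with two questions suggested by the proof.

\begin{enumerate}
\item What are the best constants in the two bounds of Theorem~\ref{thm:general}? In each, the least number that can replace $12$ lies in $[1,12]$. Both inequalities in \eqref{eq:cs} are wasteful when the generation sizes vary widely, so the answers may differ from the best constant in Proposition~\ref{prop:R}.

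\item The supermartingale $(M_n)$ relies on the independence of the offspring numbers, which is lost on conditioning on $|T|$. Is there a substitute for trees with a given degree sequence, in which the degrees are sampled without replacement? This might lead to a similarly short proof of the sub-Gaussian bound of \cite{ad}.
\end{enumerate}

\end{document}
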